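\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Con}[Thm]{Condition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the polynomial rate in the law of large numbers for general multi-type branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

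\begin{document}

\maketitle

\begin{abstract}
Iksanov and Meiners found conditions under which a supercritical general branching process with finitely many types obeys the weak law of large numbers with an error of order $o(t^{-\delta})$. We give a short, self-contained proof of their theorem. Cutting the family tree at one generation yields an inequality that controls both the process and the additive martingale. The required rate in the Markov renewal theorem is obtained from a contraction argument. The proof also shows that the rate holds in $\calL^1$, that one of the original moment assumptions can be dropped, and that another can be weakened.

\medskip
\noindent
\emph{Keywords:} general multi-type branching process $\cdot$ Markov renewal equation $\cdot$ rate of convergence

\noindent
2020 Mathematics Subject Classification: Primary: 60J80; Secondary: 60K15
\end{abstract}

\section{Introduction} \label{sec:intro}

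The purpose of this note is to give an elementary proof of the main theorem of Iksanov and Meiners \cite{IM}, which concerns the speed of convergence in the weak law of large numbers for general multi-type branching processes. We work with all types at once and use the branching property only at deterministic generations. No limit theorem for branching processes and no renewal theorem is assumed.

\subsection{Model description} \label{subsec:model}

The model is that of \cite{IM}. Individuals are labeled by the elements of $\I := \bigcup_{n \geq 0} \N^n$. The ancestor is the empty word $\varnothing$, the length of $x \in \I$ is $|x|$, and $xy$ is the concatenation of $x$ and $y$. To the labels we attach i.i.d.\ lives $\omega_x$, $x \in \I$. A life determines $p$ point processes $\Z^1,\ldots,\Z^p$ on
\[
\calS := \{1,\ldots,p\} \times [0,\infty),
\]
each with finitely or countably many points. An outcome $\omega = (i,(\omega_x)_{x \in \I})$ consists of the type of the ancestor and all the lives. Under $\Prob^i$, the ancestor has type $\tau(\varnothing) = i$, and it is born at time $S(\varnothing) = 0$.

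An individual $x$ of type $j$ reproduces according to its own copy of $\Z^j$. If the $k$th point of that copy is $(l,s)$, then $x$ has a child $xk$ of type $\tau(xk) = l$, born at time $S(xk) = S(x)+s$. Let $\G$ be the set of all individuals produced in this way. Sums over individuals always extend over members of $\G$ only.

For $x \in \G$, put $\sigma_x \omega := (\tau(x),(\omega_{xy})_{y \in \I})$, and write $[\Psi]_x := \Psi \circ \sigma_x$ for any function $\Psi$ of $\omega$. Let $\F_n$ be the $\sigma$-field generated by $\tau(\varnothing)$ and the $\omega_x$ with $|x|<n$. The members of the $n$th generation, their types and their birth times are $\F_n$-measurable. The product structure gives the \emph{branching property}: conditionally on $\F_n$, the $\sigma_x \omega$ with $x \in \G$, $|x|=n$ are independent with respective laws $\Prob^{\tau(x)}$.

A \emph{characteristic} is a product-measurable function $\phi(t) = \phi(\omega,t) \geq 0$ that vanishes for $t<0$. It may depend on the whole of $\omega$. The object of study is
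\begin{equation} \label{eq:Z}
\Z^{\phi}(t) := \sum_{x \in \G} [\phi]_x(t-S(x)), \qquad t \in \R.
\end{equation}

\section{Main results} \label{sec:results}

Convergence of $e^{-\alpha t} \Z^{\phi}(t)$, where $\alpha$ is the Malthusian parameter, was established by Nerman \cite{Nerman79,Nerman81} and, for abstract type spaces, by Jagers \cite{Jagers}. A polynomial rate under logarithmic moment assumptions is given in \cite[Theorem 2.14]{IM}. Much finer results are available under second moment assumptions, see \cite{KKM} and the references there, but they do not cover this regime.

The proof in \cite{IM} passes to an embedded single-type process along optional lines. It combines a spinal decomposition, a moment theorem for perpetuities, an almost sure rate for Nerman's martingale, and a renewal theorem of Nummelin and Tuominen \cite{NT}. The proof of Theorem \ref{Thm:main} below uses none of these. Its main point is that one estimate, \eqref{eq:key}, can be applied twice. With the generation $n$ fixed and $t \to \infty$, it gives the rate for the martingale. With $n$ proportional to $t$, it then gives the rate for the process.

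\subsection{Preliminaries and assumptions} \label{subsec:assumptions}

Let $\mu_{ij}(\dd s)$ be the expected number of children of type $j$ born in $\dd s$ to an ancestor of type $i$, and put $\bfM(\theta) := (\int e^{-\theta s} \mu_{ij}(\dd s))_{i,j=1,\ldots,p}$. Two assumptions are made throughout. Both are part of the standing assumptions (A1)--(A4) of \cite{IM}.
\begin{itemize}
\item[(H1)] The matrix $\bfM(0)$, whose entries may be infinite, is irreducible.
\item[(H2)] For some $\alpha>0$, the matrix $\bfM(\alpha)$ is finite and has Perron--Frobenius eigenvalue $1$.
\end{itemize}
Let $(u_j)$ and $(v_j)$ be the corresponding strictly positive left and right eigenvectors, normalized by $\sum_j u_j v_j = \sum_j v_j = 1$. Define
\[
L(x) := \frac{v_{\tau(x)}}{v_{\tau(\varnothing)}} e^{-\alpha S(x)}
\qquad \text{and} \qquad
W_n := \sum_{|x|=n} L(x).
\]
By (H2) and the branching property, $(W_n)_{n \geq 0}$ is a nonnegative martingale with mean $1$ under each $\Prob^i$. We denote its almost sure limit by $W$.

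\subsection{Rate of convergence} \label{subsec:rate}

Fix $\delta>0$. The first three conditions are taken unchanged from \cite{IM}.

\begin{Con} \label{Con:spread}
For some types $i_0,\ldots,i_n$, the measure $\mu_{i_0 i_1} * \cdots * \mu_{i_{n-1} i_n}$ has a nonzero absolutely continuous component.
\end{Con}

\begin{Con} \label{Con:moment}
For every $i$, $\E^i \big[\sum_{|x|=1} e^{-\alpha S(x)} S(x)^{1+\delta}\big] < \infty$.
\end{Con}

\begin{Con} \label{Con:phi}
For every $i$, the function $s \mapsto e^{-\alpha s} \E^i[\phi(s)]$ is bounded and integrable, and, as $t \to \infty$,
\[
\int_t^{\infty} e^{-\alpha s} \E^i[\phi(s)] \, \dd s = o(t^{-\delta}),
\qquad
\sup_{s \geq t} e^{-\alpha s} \E^i[\phi(s)] = o(t^{-\delta}).
\]
\end{Con}

\begin{Con} \label{Con:ui}
For every $i$, as $\lambda \to \infty$,
\[
\sup_{t \geq 0} \E^i \big[e^{-\alpha t} \Z^{\phi}(t) \1_{\{e^{-\alpha t} \Z^{\phi}(t) > \lambda\}}\big] = o\big((\log \lambda)^{-\delta}\big).
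\]
\end{Con}

Put
\[
\beta := \sum_{j,k=1}^p u_j v_k \int s e^{-\alpha s} \mu_{jk}(\dd s),
\qquad
c := \frac{1}{\beta} \sum_{j=1}^p u_j \int_0^{\infty} e^{-\alpha s} \E^j[\phi(s)] \, \dd s.
\]
Conditions \ref{Con:spread} and \ref{Con:moment} give $0<\beta<\infty$, and Condition \ref{Con:phi} gives $0 \leq c<\infty$.

\begin{Thm} \label{Thm:main}
Under Conditions \ref{Con:spread}--\ref{Con:ui}, for every $i$,
\[
\lim_{t \to \infty} t^{\delta} \, \E^i \big|e^{-\alpha t} \Z^{\phi}(t) - c v_i W\big| = 0.
\]
\end{Thm}

\begin{Cor}[Iksanov and Meiners] \label{Cor:IM}
Let Conditions \ref{Con:spread}--\ref{Con:phi} hold. Suppose that $\sup_{t \geq 0} \E^i[h(e^{-\alpha t} \Z^{\phi}(t))] < \infty$ for every $i$, where $h \geq 0$ is measurable and $z (\log z)^{2\delta} = o(h(z))$ as $z \to \infty$.\footnote{It is understood that $h(\infty) = \infty$.} Then, for every $i$,
\[
t^{\delta} \big|e^{-\alpha t} \Z^{\phi}(t) - c v_i W\big| \to 0
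\quad \text{in } \Prob^i\text{-probability as } t \to \infty.
\]
\end{Cor}

\begin{Rem}
Corollary \ref{Cor:IM} contains \cite[Theorem 2.14]{IM}. That theorem has the same conclusion and assumes in addition that $\E^i[W_1 (\log^+ W_1)^{1+\delta}] < \infty$ and that $h$ has certain monotonicity and regular variation properties. The proof of the corollary shows that the exponent $2\delta$ may be lowered to $\delta$. The almost sure results of \cite{IM} are not considered here.
\end{Rem}

Section \ref{sec:walk} deals with the mean of the process. Section \ref{sec:martingale} compares the process with $W_n$, and Section \ref{sec:proofs} completes the proofs. Two facts about Markov random walks are proved in the appendix. Conditions \ref{Con:spread}--\ref{Con:ui} are in force in Sections \ref{sec:walk} and \ref{sec:martingale}.

\section{The associated Markov random walk} \label{sec:walk}

\subsection{Change of measure} \label{subsec:change}

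As in \cite[Section 3.1]{IM}, let $((M_n,S_n))_{n \geq 0}$ be the Markov random walk on $\calS$ that starts from $(i,0)$ under $\Prob^i$ and has the transition law
\[
\Prob^i(M_1=j,\, S_1 \in \dd s) = \frac{v_j}{v_i} e^{-\alpha s} \mu_{ij}(\dd s).
\]
Let $Q_i^n$ be the law of $(M_n,S_n)$ under $\Prob^i$. Induction on $n$ gives the many-to-one formula
\begin{equation} \label{eq:many-to-one}
\E^i \bigg[\sum_{|x|=n} L(x) g(\tau(x),S(x))\bigg] = \E^i[g(M_n,S_n)]
\end{equation}
for measurable $g \geq 0$. The chain $(M_n)_{n \geq 0}$ is irreducible, and $\pi_j := u_j v_j$ is its stationary distribution. With $\E^{\pi} := \sum_j \pi_j \E^j$, we have $\E^{\pi}[S_1] = \beta$. Condition \ref{Con:moment} and Minkowski's inequality yield
\begin{equation} \label{eq:kappa}
\kappa := \max_i \E^i[S_1^{1+\delta}] < \infty
\qquad \text{and} \qquad
\E^i[S_n^{1+\delta}] \leq \kappa n^{1+\delta}.
\end{equation}

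For a finite signed measure $\nu$ on $\calS$ and a bounded measurable function $g = (g_1,\ldots,g_p): \R \to \R^p$, write
\[
\nu * g(t) := \int g_j(t-s) \, \nu(\dd j \times \dd s),
\qquad
g^*(t) := \max_j \sup_{s \geq t} |g_j(s)|.
\]
Further, let $\|g\| := \sup_t g^*(t)$, and let $\|\nu\| := |\nu|(\calS)$ be the total variation of $\nu$. Splitting the integral at $s = (1-q)t$, where $0<q<1$, we get
\begin{equation} \label{eq:split}
|\nu * g(t)| \leq \|\nu\| \, g^*(qt) + \|g\| \, |\nu|\big(\{(j,s): s > (1-q)t\}\big).
\end{equation}
The last term is $o(t^{-\delta})$ whenever $\nu$ has a finite $\delta$th moment, that is, whenever $\int s^{\delta} \, |\nu|(\dd j \times \dd s) < \infty$.

\subsection{Decomposition at generation $n$} \label{subsec:decomposition}

For $t \in \R$, define
\begin{gather*}
X(t) := e^{-\alpha t} \Z^{\phi}(t)/v_{\tau(\varnothing)}, \qquad
Y(t) := e^{-\alpha t} \phi(t)/v_{\tau(\varnothing)}, \\
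m_i(t) := \E^i[X(t)], \qquad f_i(t) := \E^i[Y(t)], \qquad r_i(t) := m_i(t)-c.
\end{gather*}
The functions $m$ and $f$ vanish on $(-\infty,0)$. They are bounded by Conditions \ref{Con:ui} and \ref{Con:phi}, respectively, and hence $r$ is bounded too. Note that $\beta c = \sum_j \pi_j \int_0^{\infty} f_j(s) \, \dd s$.

Formula \eqref{eq:Z} reads $X(t) = \sum_{x \in \G} L(x) [Y]_x(t-S(x))$. Grouping the individuals of generation $n$ or later by their ancestor in generation $n$, we obtain
\begin{equation} \label{eq:cut}
X(t) = A_n(t) + \sum_{|x|=n} L(x) [X]_x(t-S(x)),
\end{equation}
where $A_n(t) := \sum_{|x|<n} L(x) [Y]_x(t-S(x)) \geq 0$. Take expectations, using the branching property and \eqref{eq:many-to-one}. Since $Q_i^n$ is a probability measure, the result is
\begin{equation} \label{eq:renewal}
\E^i[A_n(t)] = \sum_{k<n} Q_i^k * f(t) = m_i(t) - Q_i^n * m(t) = r_i(t) - Q_i^n * r(t).
\end{equation}

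\subsection{Rate of convergence of the mean} \label{subsec:mean}

Results like the next one belong to classical renewal theory, see \cite{Stone,NT} and, for systems of equations, \cite{Sgibnev}. We give a direct proof. It combines two old ideas: the conserved quantity of the renewal equation, familiar from \cite{EFP}, and Doeblin's device of subtracting a common component from a kernel. The latter is applied to renewal equations in \cite{Gabriel}, for example.

\begin{Prop} \label{Prop:mean}
As $t \to \infty$, $r^*(t) = o(t^{-\delta})$.
\end{Prop}

\begin{proof}
\textsc{Step 1: Averaging.}
Let $K_i := \sum_{n \geq 0} 2^{-n-1} Q_i^n$. By \eqref{eq:kappa}, this probability measure has a finite $\delta$th moment. Multiply \eqref{eq:renewal} by $2^{-n-1}$ and sum over $n$. Since $\sum_{n>k} 2^{-n-1} = 2^{-k-1}$, this gives $r_i - K_i * r = K_i * f$. By \eqref{eq:split} and Condition \ref{Con:phi}, therefore,
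\begin{equation} \label{eq:K}
r_i(t) = K_i * r(t) + o(t^{-\delta}).
\end{equation}
By Lemma \ref{Lem:density}, there is a $T \geq 0$ such that Lebesgue measure on $(T,\infty)$ is absolutely continuous with respect to $K_i(\{j\} \times \cdot)$ for all $i,j$.

\medskip\noindent
\textsc{Step 2: A conserved quantity.}
Define a probability measure $\Lambda$ on $\calS$ by
\[
\Lambda(B) := \frac{1}{\beta} \, \E^{\pi} \bigg[\int_0^{S_1} \1_B(M_1,T+s) \, \dd s\bigg].
\]
It has a finite $\delta$th moment by \eqref{eq:kappa}. Put $H_j(t) := \int_{-\infty}^t m_j(s) \, \dd s < \infty$. Integrating \eqref{eq:renewal} with $n=1$ gives
\[
\int_{-\infty}^t f_j(s) \, \dd s = H_j(t) - \E^j[H_{M_1}(t-S_1)].
\]
Average over $j$ with the weights $\pi_j$. By stationarity, $\sum_j \pi_j H_j(t) = \E^{\pi}[H_{M_1}(t)]$, so that
\[
\sum_{j} \pi_j \int_{-\infty}^t f_j(s) \, \dd s
= \E^{\pi}\big[H_{M_1}(t) - H_{M_1}(t-S_1)\big]
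= \beta \, \Lambda * m(t+T).
\]
Subtracting $\beta c$ and using Condition \ref{Con:phi}, we find
\begin{equation} \label{eq:Lambda}
\Lambda * r(t) = -\frac{1}{\beta} \sum_{j} \pi_j \int_{t-T}^{\infty} f_j(s) \, \dd s = o(t^{-\delta}).
\end{equation}

\medskip\noindent
\textsc{Step 3: Contraction.}
Each $\Lambda(\{j\} \times \cdot)$ has a Lebesgue density and is concentrated on $(T,\infty)$. By the choice of $T$, $\Lambda$ thus has a density $w_i$ with respect to $K_i$. As $\eta \downarrow 0$, dominated convergence with majorant $w_i$ gives
\[
\frac{\|K_i - \eta \Lambda\| - 1}{\eta}
= \int \frac{|1-\eta w_i| - 1}{\eta} \, \dd K_i
\;\to\; -\int w_i \, \dd K_i = -1.
\]
Hence we can fix $\eta>0$ such that $\theta := \max_i \|K_i - \eta \Lambda\| < 1$, and then $q \in (0,1)$ such that $\theta q^{-\delta} < 1$. By \eqref{eq:K} and \eqref{eq:Lambda},
\[
r_i(t) = (K_i - \eta \Lambda) * r(t) + o(t^{-\delta}).
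\]
Now \eqref{eq:split} gives $|r_i(t)| \leq \theta r^*(qt) + o(t^{-\delta})$. Since $r^*$ is nonincreasing, the same bound holds for $r^*(t)$. The function $\psi(t) := t^{\delta} r^*(t)$, which is locally bounded on $[0,\infty)$, therefore satisfies
\[
\psi(t) \leq \theta q^{-\delta} \psi(qt) + o(1) \qquad \text{as } t \to \infty.
\]
It follows that $\sup_{[0,t]} \psi \leq \theta q^{-\delta} \sup_{[0,t]} \psi + C$ for all $t$ and some constant $C$, so $\psi$ is bounded. Then $\limsup_{t \to \infty} \psi(t) \leq \theta q^{-\delta} \limsup_{t \to \infty} \psi(t)$, which forces $\psi(t) \to 0$.
\end{proof}

\section{Martingale convergence} \label{sec:martingale}

Center the sum in \eqref{eq:cut} by putting
\[
D_n(t) := \sum_{|x|=n} L(x) \big([X]_x(t-S(x)) - m_{\tau(x)}(t-S(x))\big),
\]
and let $\varepsilon_n := \max_i \sup_{t \in \R} \E^i|D_n(t)|$. We estimate $\varepsilon_n$ by splitting $D_n(t)$ into an $\calL^1$ part and an $\calL^2$ part. This truncation is standard, see \cite{AH} and the corresponding step in \cite[Section 5.4]{IM}. Related generation-wise estimates, in discrete time, appear in \cite{BBC,VZ}.

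\begin{Lemma} \label{Lem:D}
As $n \to \infty$, $\varepsilon_n = o(n^{-\delta})$.
\end{Lemma}

\begin{proof}
By Condition \ref{Con:spread}, $\Prob^j(S_1>0)>0$ for some $j$. The chain can reach $j$ from any state in at most $p-1$ steps, so $\rho := \max_i \E^i[e^{-\alpha S_p}] < 1$. The Markov property gives $\E^i[e^{-\alpha S_n}] \leq \rho^{\lfloor n/p \rfloor}$. By \eqref{eq:many-to-one}, there are thus $C,\gamma>0$ such that, for all $i$ and $n$,
\[
\E^i \bigg[\sum_{|x|=n} L(x)^2\bigg] = \E^i \Big[\frac{v_{M_n}}{v_i} e^{-\alpha S_n}\Big] \leq C^2 e^{-4\gamma n}.
\]

Fix $t$ and $n$. Given $\F_n$, the variables $\xi_x := [X]_x(t-S(x))$, $|x|=n$, are independent, and $\xi_x$ has the law of $X(s)$ under $\Prob^j$ with $(j,s) = (\tau(x),t-S(x))$. Let $\lambda := e^{\gamma n}$, and write $D_n(t) = D' + D''$, where
\[
D' := \sum_{|x|=n} L(x) \big(\xi_x \1_{\{\xi_x \leq \lambda\}} - \E^i[\xi_x \1_{\{\xi_x \leq \lambda\}} \,|\, \F_n]\big)
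\]
and $D''$ is the same sum formed with $\xi_x \1_{\{\xi_x > \lambda\}}$. Both series converge absolutely a.s., because $\E^i[W_n]=1$ and $m$ is bounded. Conditional independence gives
\[
\E^i|D'| \leq \big(\E^i[(D')^2]\big)^{1/2}
\leq \lambda \bigg(\E^i \bigg[\sum_{|x|=n} L(x)^2\bigg]\bigg)^{1/2}
\leq C e^{-\gamma n}.
\]
Using $\E^i[W_n]=1$ and Condition \ref{Con:ui}, we also get
\[
\E^i|D''| \leq 2 \max_j \sup_{s \in \R} \E^j\big[X(s) \1_{\{X(s) > e^{\gamma n}\}}\big] = o(n^{-\delta}).
\]
Neither bound depends on $t$.
\end{proof}

\begin{Prop} \label{Prop:key}
For all $i$, $n \geq 0$ and $t \in \R$,
\begin{equation} \label{eq:key}
\E^i|X(t) - cW_n| \leq \varepsilon_n + |r_i(t)| + 2\, \E^i|r_{M_n}(t-S_n)|.
\end{equation}
Moreover,
\begin{equation} \label{eq:W}
\E^i|cW_n - cW| \leq \varepsilon_n.
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{eq:cut},
\[
X(t) - cW_n = D_n(t) + A_n(t) + \sum_{|x|=n} L(x) \, r_{\tau(x)}(t-S(x)).
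\]
The $\calL^1$-norm of the first term is at most $\varepsilon_n$. The second term is nonnegative, so its norm equals $r_i(t) - \E^i[r_{M_n}(t-S_n)]$ by \eqref{eq:renewal}. The norm of the third is at most $\E^i|r_{M_n}(t-S_n)|$ by \eqref{eq:many-to-one}. This proves \eqref{eq:key}.

For fixed $n$, the last two terms in \eqref{eq:key} vanish as $t \to \infty$, by Proposition \ref{Prop:mean} and bounded convergence. Hence, for all $n$ and $k$,
\[
\E^i|cW_n - cW_k|
\leq \limsup_{t \to \infty} \big(\E^i|X(t) - cW_n| + \E^i|X(t) - cW_k|\big)
\leq \varepsilon_n + \varepsilon_k.
\]
Letting $k \to \infty$, we obtain \eqref{eq:W} from Fatou's lemma and Lemma \ref{Lem:D}.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Add \eqref{eq:key} and \eqref{eq:W}, and distinguish between $S_n \leq t/2$ and $S_n > t/2$. For all $n \geq 0$ and $t>0$, this gives
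\[
\E^i|X(t) - cW| \leq 2\varepsilon_n + 3 r^*(t/2) + 2\|r\| \, \Prob^i(S_n > t/2).
\]
Let $\eta>0$, take $a$ from Lemma \ref{Lem:tail}, and choose $n := \lfloor t/(4a) \rfloor$. The first two terms on the right are then $o(t^{-\delta})$, by Lemma \ref{Lem:D} and Proposition \ref{Prop:mean}. For the third, we have
\[
\Prob^i(S_n > t/2) \leq \Prob^i(S_n > an + t/4) \leq 4^{\delta} \eta \, t^{-\delta}.
\]
Thus $\limsup_{t \to \infty} t^{\delta} \, \E^i|X(t) - cW| \leq 2 \cdot 4^{\delta} \|r\| \eta$. Since $\eta$ is arbitrary and $e^{-\alpha t} \Z^{\phi}(t) = v_i X(t)$ under $\Prob^i$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:IM}]
For $\lambda>1$, the supremum in Condition \ref{Con:ui} is at most
\[
(\log \lambda)^{-\delta} \, \sup_{z>\lambda} \frac{z (\log z)^{\delta}}{h(z)} \;
\sup_{t \geq 0} \E^i\big[h(e^{-\alpha t} \Z^{\phi}(t))\big],
\]
which is $o((\log \lambda)^{-\delta})$. Now apply Theorem \ref{Thm:main} and Markov's inequality.
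\end{proof}

\appendix
\section{Auxiliary results} \label{sec:appendix}

The first lemma is the usual smoothing argument for spread-out laws, compare \cite[Section VII.1]{Asmussen}.

\begin{Lemma} \label{Lem:density}
Assume Condition \ref{Con:spread}, and let $K_i = \sum_{n \geq 0} 2^{-n-1} Q_i^n$. There is a $T \geq 0$ such that every $K_i(\{j\} \times \cdot)$ dominates a measure whose Lebesgue density is strictly positive on $(T,\infty)$.
\end{Lemma}

\begin{proof}
Write $Q_{ij}^n := Q_i^n(\{j\} \times \cdot)$, so that $Q_{ij}^{n+l} \geq Q_{ik}^n * Q_{kj}^l$ for all $i,j,k$. Multiplication by $e^{-\alpha s}$ commutes with convolution. Hence Condition \ref{Con:spread} implies that $Q_{i_0 i_n}^n$ has a nonzero absolutely continuous component. By irreducibility, so has $Q_{kk}^d$ for $k = i_0$ and some $d \geq 1$. Thus $Q_{kk}^d(\dd s) \geq g(s) \, \dd s$ for a bounded function $g \geq 0$ with positive, finite integral.

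The function $g*g$ is continuous and not identically zero, so it is positive on some interval $(b,b')$ with $0 \leq b<b'$. Then $g^{*2n}$ is positive on $(nb,nb')$, and these intervals, $n \geq 1$, cover a half-line $(T_0,\infty)$.

Given $i$ and $j$, choose $l,l'$ such that $\zeta := Q_{ik}^l * Q_{kj}^{l'}$ is nonzero, and $T_1$ such that $\zeta([0,T_1])>0$. Then $K_i(\{j\} \times \cdot)$ dominates the measure with density
\[
\zeta * \sum_{n \geq 1} 2^{-(l+l'+2nd)-1} g^{*2n},
\]
which is positive on $(T_0+T_1,\infty)$. Let $T$ be the largest of the finitely many values $T_0+T_1$.
\end{proof}

For i.i.d.\ steps, the second lemma is closely related to the moment bound of Kiefer and Wolfowitz \cite{KW} for the maximum of a random walk. The proof by induction follows a method of Kingman \cite{Kingman}.

\begin{Lemma} \label{Lem:tail}
Assume Condition \ref{Con:moment}. For every $\eta>0$ there is an $a>0$ such that
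\[
\Prob^i(S_n > an+t) \leq \eta \, t^{-\delta}
\qquad \text{for all } i,\ n \geq 0 \text{ and } t>0.
\]
\end{Lemma}

\begin{proof}
Let $G(t) := \min(1,\eta t^{-\delta})$ for $t>0$ and $G(t) := 1$ for $t \leq 0$. With $\kappa$ from \eqref{eq:kappa}, define $a$ by $\eta \delta a = 2^{1+\delta}(\eta \delta \max_i \E^i[S_1] + \kappa)$. We claim that
\begin{equation} \label{eq:G}
\E^i[G(t+a-S_1)] \leq G(t) \qquad \text{for all } i \text{ and } t \in \R.
\end{equation}
This is trivial if $G(t)=1$. Otherwise $t>0$ and $G(t) = \eta t^{-\delta}$. Put $s := t+a$. On $\{S_1 \leq s/2\}$, the mean value theorem gives
\[
G(s-S_1) \leq \eta s^{-\delta} + \eta \delta (s/2)^{-1-\delta} S_1,
\]
while $\Prob^i(S_1 > s/2) \leq \kappa (s/2)^{-1-\delta}$. By the choice of $a$ and the convexity of $s \mapsto s^{-\delta}$,
\[
\E^i[G(s-S_1)] \leq \eta s^{-\delta} + \eta \delta a s^{-1-\delta} \leq \eta (s-a)^{-\delta} = G(t).
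\]
This proves \eqref{eq:G}.

The bound $\Prob^i(S_n > an+t) \leq G(t)$, for all $i$ and all $t \in \R$, is clear for $n=0$. If it holds for $n$, then conditioning on $(M_1,S_1)$ gives
\[
\Prob^i(S_{n+1} > a(n+1)+t) \leq \E^i[G(t+a-S_1)] \leq G(t).
\]
The lemma follows by induction.
\end{proof}

\end{document}
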